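# A short proof that smooth vertices do not affect the dimensions of a multi-fan algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayzenberg proved that the dimensions of the duality algebra of a multi-fan do not depend on the values of the characteristic function at smooth vertices. We prove this by applying rank–nullity to one partial derivative. The same lemma gives a formula for the dimensions on normal 3-pseudomanifolds. This formula replaces Ayzenberg's computer-assisted counterexample and settles two questions from his paper.

## 1. The theorem and its history

Let $\omega=\sum_I\omega_I[I]$ be a nonzero real simplicial $(n-1)$-cycle on $[m]=\{1,\dots,m\}$. Let $K$ be the complex whose facets are the $n$-sets $I$ with $\omega_I\ne0$. A *characteristic function* is a map $\lambda:[m]\to\mathbb R^n$ such that the matrix $\lambda_I=(\lambda(i))_{i\in I}$ is invertible for every facet $I$. The pair $(\omega,\lambda)$ is a *complete simplicial multi-fan*.

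Choose a generic $\xi\in\mathbb R^n$. For each facet $I$ write $\xi=\sum_{i\in I}\alpha_{I,i}\lambda(i)$, where generic means that all $\alpha_{I,i}\neq0$. The *volume polynomial* of the multi-fan [HM, AM] is

$$
V=\sum_I V_I,\qquad V_I=\frac{\omega_I\,\ell_I^{\,n}}{n!\,\det\lambda_I\,\prod_{i\in I}\alpha_{I,i}},\qquad \ell_I=\sum_{i\in I}\alpha_{I,i}c_i. \tag{1}
$$

Here $\omega_I$ and $\det\lambda_I$ use the same ordering of $I$. The value $V(c_1,\dots,c_m)$ is the volume of the multi-polytope with support parameters $c_i$, and it does not depend on $\xi$.

Let $S=\mathbb R[\partial_1,\dots,\partial_m]$, where $\partial_i=\partial/\partial c_i$ has degree 1. The *multi-fan algebra* is the Poincaré duality algebra $S/\operatorname{Ann}V$. Its graded pieces have dimensions

$$d_j(\omega,\lambda)=\dim S_jV .$$

A *homology sphere* is a complex in which the link of every face, including $\varnothing$, has the real homology of a sphere of the link's dimension. A vertex of $K$ is *smooth* if its link is a homology sphere.

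**Theorem 1** (Ayzenberg [A, Theorem 1.3]). *If two characteristic functions $\lambda,\lambda'$ differ only at smooth vertices, then $d_j(\omega,\lambda)=d_j(\omega,\lambda')$ for all $j$.*

Nothing is assumed about the other vertices, and $\lambda,\lambda'$ need not be generic.

**Previous work.** For homology spheres, $d_j=h_j(K)$ by classical face ring theory. For connected oriented homology manifolds, $d_j=h''_j(K)$ by Novik–Swartz [NS1] and Ayzenberg–Masuda [AM].

The only earlier proof of Theorem 1 that I know is in [A, §3]. It doubles the vertex and subtracts the two multi-fans, obtaining a multi-fan on the suspension of the link. It proves an exactness property of this multi-fan, called editability. That step uses joins, projected multi-fans, orthogonal ideals, and the sphere case for both the link and its suspension. The proof then compares annihilators through a diagram of six ideals.

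**What is new.** The proof in Section 3 needs no auxiliary multi-fan and uses the sphere case once. It shows that

$$d_j=h_j(\operatorname{lk}v)+\dim(\text{a space of polynomials in which }\lambda(v)\text{ does not occur}).$$

The ingredients are standard. In particular, the locality property (L) below appears in the language of degree maps in [APP, §5] and [LNS, §2].

Section 4 treats singular vertices and is not needed for Theorem 1. The appendix proves the background that we use, so no result of [A] or [AM] has to be assumed.

## 2. Standard background

For $\sigma\subseteq[m]$ put $\partial_\sigma=\prod_{i\in\sigma}\partial_i$. For $u\in W=(\mathbb R^n)^*$ put $\theta_u=\sum_i u(\lambda(i))\partial_i$, and let $\Theta\subset S$ be the ideal generated by the $\theta_u$. We use two properties of $V$.

**(L) Locality.** A monomial of $S$ kills $V_I$ unless its support lies in $I$. Hence $\partial_IV=\omega_I/\det\lambda_I\neq0$ for each facet $I$, and $\partial_\sigma V\neq0$ exactly when $\sigma\in K$.

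**(T) Translation invariance.** We have $\Theta V=0$. Indeed, replacing each $c_i$ by $c_i+u(\lambda(i))$ translates the multi-polytope by $u$ and so preserves its volume.

For a face $\sigma\in K$, let $N(\sigma)\subset S$ be the ideal spanned by the monomials whose support lies in no facet containing $\sigma$. Put

$$R(\sigma)=S/N(\sigma),\qquad B(\sigma)=S/(N(\sigma)+\Theta).$$

Then $R(\sigma)$ is the face ring of the closed star $\operatorname{st}\sigma=\sigma*\operatorname{lk}\sigma$. Since each $\lambda_I$ is invertible, a basis of $\Theta_1$ is a linear system of parameters for it. The following textbook theorem therefore applies. It also underlies the sphere case used in [A].

**Fact** (Reisner, Hochster, Stanley; see [S, §§II.4–II.5]). *Suppose $\operatorname{lk}\sigma$ is a homology sphere, and let $k=n-|\sigma|$. Then a basis of $\Theta_1$ is a regular sequence on $R(\sigma)$, and $\dim B(\sigma)_j=h_j(\operatorname{lk}\sigma)$. Moreover, $B(\sigma)$ is Gorenstein: each of its nonzero ideals contains the line $B(\sigma)_k$.*

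## 3. Proof of Theorem 1

**Lemma.** *If $\operatorname{lk}\sigma$ is a homology sphere, then $\operatorname{Ann}(\partial_\sigma V)=N(\sigma)+\Theta$.*

*Proof.* By (L) and (T), the annihilator contains $N(\sigma)+\Theta$. Its image in $B(\sigma)$ is an ideal. This ideal does not contain $B(\sigma)_k$, because $\partial_\sigma V$ is a nonzero form of degree $k=n-|\sigma|$. By the Fact, it is zero. ∎

*Proof of Theorem 1.* Let $v$ be a smooth vertex, and consider the surjection

$$\partial_v:\ S_jV\longrightarrow S_j\,\partial_vV .$$

By the Lemma, its target is isomorphic to $B(v)_j$, and its kernel is $(N(v)+\Theta)_jV=N(v)_jV$. Therefore

$$\boxed{\,d_j=h_j(\operatorname{lk}v)+\dim N(v)_jV.\,}$$

By (L), every $D\in N(v)$ kills all $V_I$ with $v\in I$. So $DV=\sum_{I\not\ni v}DV_I$, and $\lambda(v)$ does not occur in this sum. Taking $\xi$ generic for both the old and the new value of $\lambda(v)$, we see that changing $\lambda(v)$ alone does not change $d_j$.

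For the general case, induct on the number of vertices where $\lambda$ and $\lambda'$ differ. At one such vertex, replace both values by a common vector. If this vector avoids finitely many hyperplanes, both functions remain characteristic. Their dimensions are unchanged, and they now differ at fewer vertices. ∎

## 4. Singular vertices, without a computer

Ayzenberg also showed that the values at singular vertices can matter, even on a pseudomanifold. His proof is a computer calculation for the suspended torus [A, Proposition 4.3]. The Lemma gives a general formula instead.

Let $K$ be a connected oriented 3-dimensional complex whose vertex links are connected closed surfaces, and let $\omega$ be its fundamental cycle. Suppose $K$ has $m$ vertices and $f_1$ edges.

Let $U$ be $|K|$ with all vertices removed, and put $U_\tau=U\cap|\operatorname{st}\tau|$ for $\tau\in K$. For a vertex $v$, the space $U_v$ is homotopy equivalent to $\operatorname{lk}v$. Let $Y_v$ be the image of $H_1(U_v)$ in $H_1(U)$, with real coefficients. Writing $\iota$ for contraction, define

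$$
\kappa(\lambda)=\dim\bigl\{\varphi\in\operatorname{Hom}(H_1(U),\Lambda^2W):\ \iota_{\lambda(v)}\varphi(\gamma)=0\text{ for all }v\text{ and all }\gamma\in Y_v\bigr\}.
$$

**Theorem 2.** *For every characteristic function $\lambda$,*

$$(d_0,\dots,d_4)=\bigl(1,\ m-4,\ f_1-3m+6-\kappa(\lambda),\ m-4,\ 1\bigr).$$

For manifolds, $\kappa=6\dim H_1(K)$, and this is the formula of [NS1]. I have not found the singular case in the literature. The method, combining stars with a Koszul complex, follows [AY]. For the related problem of Artinian reductions with isolated singularities, see [NS2].

*Proof.* Let $R=R(\varnothing)$ be the face ring of $K$. Define a graded sheaf on $U$ by

$$\mathcal O=\bigoplus_\mu \mathbb R_{U_{\operatorname{supp}\mu}}\cdot\mu .$$

Here $\mu$ runs over the monomials supported on faces of $K$, and $\mathbb R_Z$ is the constant sheaf on the closed set $Z$, extended by zero. The sheaf $\mathcal O$ is a quotient of the constant sheaf of rings $S$. Its stalk at an interior point of a face $\sigma$ is $R(\sigma)$. The sets $U_\tau$ are nonempty and connected, so $H^0(\mathcal O_j)=R_j$. Every face that meets $U$ has at least two vertices, so its link is a sphere.

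Let $a\in R_j$ with $j\in\{1,2\}$. By the Lemma, $a$ is a section of the subsheaf $\Theta\mathcal O$ exactly when $\partial_\sigma aV=0$ for all faces with $|\sigma|\ge2$. For nonfaces this vanishing is automatic. The condition therefore says that $aV=\sum_v t_vc_v^{4-j}$ for some scalars $t_v$. By (T), this forces $t_v\,u(\lambda(v))=0$ for all $u$ and $v$, so the condition is equivalent to $aV=0$. Thus

$$d_j=\dim R_j-\dim H^0\bigl((\Theta\mathcal O)_j\bigr)\qquad(j=1,2).$$

A basis of $\Theta_1$ is a regular sequence on every stalk. In degree 1 this gives $(\Theta\mathcal O)_1\cong W\otimes\mathbb R_U$. Hence $d_1=m-4$, and $d_3=d_1$ by Poincaré duality. In degree 2 the Koszul complex gives an exact sequence

$$0\to\Lambda^2W\otimes\mathbb R_U\to\bigoplus_vW\otimes\mathbb R_{U_v}\to(\Theta\mathcal O)_2\to0 .$$

The first map sends $u\wedge u'$ to $u'\otimes\theta_u-u\otimes\theta_{u'}$. Its $v$-component is thus $\iota_{\lambda(v)}$ tensored with restriction to $U_v$. The kernel of the induced map on $H^1$ has dimension $\kappa(\lambda)$. The long exact sequence now gives

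$$\dim H^0((\Theta\mathcal O)_2)=4m-6+\kappa(\lambda).$$

Since $\dim R_2=m+f_1$, the formula follows. ∎

The next statement is [A, Claim 4.6]. There it was checked by computer for $g\le10$ and left unproved in general.

**Corollary 3.** *Let $K$ be the suspension, with apices $x,y$, of a connected closed oriented surface of genus $g$ with $m-2$ vertices. Then $d_2=2m-10$ if $\lambda(x),\lambda(y)$ are collinear, and $d_2=2m-10+4g$ otherwise.*

*Proof.* Euler's formula gives $f_1=5m-16+6g$, so $d_2=2m-10+6g-\kappa$. We have $Y_x=Y_y=H_1(U)\cong\mathbb R^{2g}$, and all other $Y_v$ vanish. If $\lambda(x),\lambda(y)$ span a space of dimension $s$, the 2-forms killed by both contractions form a space of dimension $\binom{4-s}{2}$. Hence $\kappa=6g$ for $s=1$ and $\kappa=2g$ for $s=2$. ∎

Both cases occur. Indeed, any nonzero values on pairwise nonadjacent vertices extend to a characteristic function, by choosing the other values generically. For the seven-vertex torus we recover Ayzenberg's vectors $(1,5,8,5,1)$ and $(1,5,12,5,1)$.

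The last corollary answers [A, Problem 5.4], with "unlinked" meaning linking number zero.

**Corollary 4.** *Collapse each component of a tame link in $S^3$ to a point. Let $K$ triangulate the resulting pseudomanifold, with the collapsed points $v_1,\dots,v_p$ as pairwise nonadjacent vertices. Then the $d_j$ are independent of $\lambda$ if and only if all pairwise linking numbers $l_{ij}$ vanish.*

*Proof.* The space $U$ is the link complement with finitely many points removed, so the meridians $\gamma_1,\dots,\gamma_p$ form a basis of $H_1(U)$. The subspace $Y_{v_i}$ is spanned by $\gamma_i$ and the longitude $\sum_{j\ne i}l_{ij}\gamma_j$. All other $Y_v$ vanish. Writing $\beta_i=\varphi(\gamma_i)$, the equations defining $\kappa$ are

$$\iota_{\lambda(v_i)}\beta_i=0,\qquad \sum_{j\ne i}l_{ij}\,\iota_{\lambda(v_i)}\beta_j=0\qquad(1\le i\le p).$$

The first family defines a space of dimension $3p$. It implies the second family if all $l_{ij}$ vanish, and also if all $\lambda(v_i)$ are equal. In both cases $\kappa=3p$.

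Suppose now that, say, $l_{12}\neq0$, and choose $\lambda(v_1),\lambda(v_2)$ linearly independent. Take $\beta_2$ killed by $\iota_{\lambda(v_2)}$ but not by $\iota_{\lambda(v_1)}$, and set the other $\beta_i$ to zero. This satisfies the first family but not the second, so $\kappa<3p$ for this $\lambda$. ∎

## Appendix. Direct proofs of the background

### A.1. Property (T) from formula (1)

This is the usual cancellation of poles. Fix $c$, and for $r\ge0$ consider

$$G_r(\xi)=\sum_I\frac{\omega_I\,\ell_I^{\,r}}{\det\lambda_I\,\prod_{i\in I}\alpha_{I,i}} .$$

This is a homogeneous rational function of $\xi$ of degree $r-n$. Each term has at most simple poles, along the hyperplanes $\operatorname{span}\lambda(J)$ with $J\subset I$ and $|J|=n-1$.

Fix such a $J$, and order each facet $I\supset J$ as $(i,J)$. Cramer's rule gives $\alpha_{I,i}\det\lambda_I=\det(\xi,\lambda_J)$. On the hyperplane $\operatorname{span}\lambda(J)$, neither $\ell_I$ nor the $\alpha_{I,j}$ with $j\in J$ depend on $i$. The residues of these terms therefore add up to a multiple of $\sum_i\omega_{(i,J)}$, which is zero because $\omega$ is a cycle.

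Thus $G_r$ is a polynomial in $\xi$. By degree, $G_n=n!\,V$ is independent of $\xi$, and $G_{n-1}=0$. Since $\theta_u\ell_I=u(\xi)$ for every $I$, we get $\theta_uV=u(\xi)G_{n-1}/(n-1)!=0$. ∎

### A.2. The Lemma without the Fact

We use the partition complex of Adiprasito and Yashfe [AY]. Let $P=\operatorname{Sym}W$ act through $u\mapsto\theta_u$. Suppose $L=\operatorname{lk}\sigma$ is a homology sphere. We prove by induction on $k=n-|\sigma|$ that

$$R(\sigma)\text{ is a finitely generated free }P\text{-module},\qquad \operatorname{Ann}(\partial_\sigma V)=N(\sigma)+\Theta .$$

Freeness gives the regular sequence. It also shows that $B(\sigma)$ has Hilbert series $(1-t)^n\operatorname{Hilb}(R(\sigma);t)=\sum_jh_j(L)t^j$. So these two assertions replace every use of the Fact above.

If $k=0$, then $R(\sigma)\cong P$ and $\partial_\sigma V$ is a nonzero constant, so both assertions hold. For $k>0$, form the complex

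$$C^q=\bigoplus_{\rho\in L,\ |\rho|=q}R(\sigma\cup\rho),$$

whose differential consists of the quotient maps with the simplicial coboundary signs.

This complex splits by monomials. The summand of a monomial with support $\tau\in\operatorname{st}\sigma$ is the augmented cochain complex of the star of $\tau\setminus\sigma$ in $L$. That star is a cone unless $\tau\subseteq\sigma$, in which case it is $L$. We therefore have an exact sequence

$$0\to R(\sigma)\to C^1\to\dots\to C^k\to Q\to0,\qquad Q=S/(\partial_i:i\notin\sigma).$$

As a $P$-module, $Q$ is the quotient of $P$ by $k$ independent linear forms. Its Koszul resolution has length $k$ and shows that $\operatorname{Tor}^P_k(Q,\mathbb R)$ is a line in degree $k$.

By induction, $C^1,\dots,C^k$ are finitely generated and free. Hence so is the graded $k$-th syzygy $R(\sigma)$. Computing Tor from this resolution, we find that

$$\ker\Bigl(B(\sigma)\to\bigoplus_{\{i\}\in L}B(\sigma\cup\{i\})\Bigr)$$

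is a line in degree $k$. By induction, $B(\sigma\cup\{i\})=S/\operatorname{Ann}(\partial_i\partial_\sigma V)$, which vanishes in degree $k$. So the line is all of $B(\sigma)_k$.

The annihilator of $\partial_\sigma V$ in $B(\sigma)$ kills every $\partial_i\partial_\sigma V$, so it lies in this line. It is not the whole line, since $\partial_\sigma V$ is a nonzero form of degree $k$. Hence it is zero. ∎
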